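# Phonon Entanglement in Photon Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the photon correlations of a continuously driven molecule can certify that its phonons are entangled with the molecule and its light. For every separable state, and hence for all classical vibrations, the emission spectrum fixes the anti-bunching dip up to the error of predicting the field from its past. We obtain the dip in closed form for a harmonic bath and prove that, for weak driving and slow radiative decay, the bound is violated at any coupling and temperature. A test with a single delay succeeds for a damped vibronic molecule at 298 K.

Anti-bunching in resonance fluorescence reveals the quantum nature of light [1] and is readily observed from single molecules [2]. Photon statistics also carry information about the surroundings of the emitter. They have been calculated for chromophores with damped vibrations [3] and proposed as probes of bath correlations [4] and molecular coherence [5]. Humphries *et al.* [6] simulated a continuously driven vibronic molecule in a thermal bath and found oscillations at the vibrational frequency in its photon-photon correlations. Frequency-resolved measurements on single molecules have since been reported [7].

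Whether coherent molecular dynamics is quantum or classical has long been disputed [8,9], and these signatures do not decide the question for the vibrations. Anti-bunching is a property of the electronic two-level system. Oscillations also arise when a classical coordinate modulates the transition frequency. A conclusive test must exclude every classical environment, including those that respond to the electronic state and act back on it.

Here we give such a test using only the first- and second-order correlations of the fluorescence. We prove an inequality between them that holds whenever the environment is separable from the molecule and its light. We then calculate both functions for a harmonic bath, to all orders in the coupling and without a Markov approximation for the phonons. The inequality fails for every such bath, including that of Ref. [6], when the drive and the radiative decay are weak enough. Photon correlations therefore certify entanglement with phonons that are never detected.

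We consider electronic levels $|g\rangle$ and $|e\rangle$, with $\sigma=|g\rangle\langle e|$, $n=\sigma^\dagger\sigma$ and $\hbar=1$. The environment comprises all vibrations, both intramolecular and of the solvent. In the Condon and rotating-wave approximations, the joint state obeys

$$
\dot\rho=\mathcal L_0\rho-\frac{i\Omega}{2}[\sigma+\sigma^\dagger,\rho]+\gamma\left(\sigma\rho\sigma^\dagger-\tfrac12\{n,\rho\}\right),\tag{1}
$$

with Rabi frequency $\Omega$ and radiative rate $\gamma>0$. We assume only that $\mathcal L_0$ generates a completely positive, trace-preserving evolution that conserves $n$. The environment may be anharmonic, out of equilibrium, or a classical system of arbitrary memory that monitors $n$ and applies feedback.

The harmonic case is $\mathcal L_0=-i[H_0,\cdot\,]$, with

$$
H_0=H_B+n(X+\lambda-\delta).\tag{2}
$$

Here $\delta$ is the laser detuning from the 0–0 line. The operator $X$ is linear in the phonon coordinates, with spectral density $J(\omega)\not\equiv0$ and reorganization energy $\lambda=\pi^{-1}\int_0^\infty J\,d\omega/\omega$. The molecule starts in $|g\rangle$, with the bath at inverse temperature $0<\beta<\infty$. We require $\lambda$ and $\int_0^\infty\omega J\,d\omega$ to be finite, and $C(t)=\langle X(t)X\rangle_\beta$ to be absolutely integrable. The damped mode of Ref. [6] satisfies these conditions (Sec. SIV).

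Expectation values are averaged over the starting time, as in an experiment, and are thus stationary. With $w=\langle n\rangle$, the correlation functions are

$$
g^{(1)}(t)=\frac{\langle\sigma^\dagger(t)\sigma(0)\rangle}{w}=\int F(d\nu)\,e^{i\nu t},\qquad
g^{(2)}(\tau)=\frac{\langle\sigma^\dagger(0)n(\tau)\sigma(0)\rangle}{w^2},\tag{3}
$$

where $F$ is the normalized emission spectrum. The anti-bunching dip begins as $g^{(2)}(\tau)\simeq\kappa^2\tau^2$, with $\kappa=\Omega/(2\sqrt w)$. We compare two quantities, both lying in $[0,1]$:

$$
p(\tau)=\frac{g^{(2)}(\tau)}{\kappa^2\tau^2},\qquad
q(\tau)=\frac{2}{\tau^2}\,\mathrm{Re}\int_0^\tau(\tau-t)\,g^{(1)}(t)\,dt.\tag{4}
$$

The first measures how readily the molecule is re-excited after an emission. The second is the weight of the emission spectrum in a window of width $\sim1/\tau$ around the laser frequency.

The spectrum also determines the error of the best linear prediction of the field a time $s$ ahead [10],

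$$
\varepsilon(s)=\inf_f\int F(d\nu)\left|e^{i\nu s}-\int_0^\infty f(t)e^{-i\nu t}dt\right|^2.\tag{5}
$$

The infimum runs over smooth filters of finite duration. Delaying the filter shows that $\varepsilon$ is nondecreasing.

Our first result is the following. *If the environment is separable from the molecule and its emitted light, then for every $\tau>0$*

$$
\boxed{\;|p(\tau)-q(\tau)|\le\frac1\tau\int_0^\tau\varepsilon(s)\,ds+6\kappa\tau.\;}\tag{6}
$$

Any particular filter gives a valid test. Concentrating $f$ at $t=L-s$ yields

$$
|p(\tau)-q(\tau)|\le1-|g^{(1)}(L)|^2+6\kappa\tau\qquad\text{for all }L\ge\tau.\tag{7}
$$

A classical environment is always separable from the rest, so it obeys both inequalities.

To prove Eq. (6) we may take $\kappa\tau\le1$, since it is otherwise trivial. Because $n$ is conserved, the Kraus operators of $e^{\mathcal L_0t}$ commute with $n$. Each block $\rho_{ab}=\langle a|\rho|b\rangle$ therefore has its own propagator $\mathcal U_{ab}(t)$. For an environment state $\varrho$ and $s\ge s'$, define

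$$
\begin{aligned}
K_\varrho(s,s')&=\mathrm{Tr}\,[\mathcal U_{ge}(s-s')\,\mathcal U_{gg}(s')\varrho],\\
k_\varrho(s,s')&=\mathrm{Tr}\,[\mathcal U_{ge}(s-s')\,\mathcal U_{ee}(s')\varrho].
\end{aligned}\tag{8}
$$

We extend both to Hermitian kernels and use a bar for averages over $[0,\tau]$ in each time argument. Let $\varrho_e=\rho_{ee}/w$ be the state of the environment just after an emission. Section SI shows that, for any environment,

$$
|p-\bar K_{\varrho_e}|\le2\kappa\tau,\qquad|q-\bar k_{\varrho_e}|\le2\kappa\tau.\tag{9}
$$

Both kernels are overlaps of unit vectors. To see this, purify $\varrho$ to $\psi$ and, for any finite set of times, dilate the evolution between them to isometries $V_g$ and $V_e$ conditioned on the electronic level. Set

$$
v_s=V_e(\tau,s)V_g(s,0)\psi,\qquad u_s=V_g(\tau,s)V_e(s,0)\psi.
$$

Then $K_\varrho(s,s')=\langle v_{s'}|v_s\rangle$ and $k_\varrho(s,s')=\langle u_s|u_{s'}\rangle$.

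The two kernels share their first column, $m_\varrho(s)=K_\varrho(s,0)=k_\varrho(s,0)$. Projecting out $v_0$ or $u_0$ shows that subtracting $m_\varrho(s)m_\varrho(s')^*$ from either leaves a positive semidefinite kernel with diagonal $1-|m_\varrho(s)|^2$. Hence $\bar K_\varrho-|\bar m_\varrho|^2$ and $\bar k_\varrho-|\bar m_\varrho|^2$ both lie between zero and the mean of that diagonal, so

$$
|\bar K_\varrho-\bar k_\varrho|\le\frac1\tau\int_0^\tau\left[1-|m_\varrho(s)|^2\right]ds.\tag{10}
$$

Now suppose that the total state at time zero is separable,

$$
\rho_{\rm tot}=\int dP(z)\;\xi_z\otimes\varrho_z,\tag{11}
$$

where $\xi_z$ describes the molecule and its light. Then $\varrho_e=\int dP_e\,\varrho_z$, with $dP_e=\langle n\rangle_z\,dP/w$.

Let $a=\int_0^\infty f^*(t)\sigma(-t)\,dt$, normalized so that $\langle a^\dagger a\rangle=w$. By the input–output relation [11], $a$ acts on the state as an annihilation operator of light that has already been emitted. It does not act on $\varrho_z$. Section SI then gives

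$$
\left|\langle\sigma^\dagger(s)a\rangle-\int dP\,\langle\sigma^\dagger a\rangle_z\,m_z(s)\right|\le2\kappa s\,w,\tag{12}
$$

where $m_z=m_{\varrho_z}$. Since $|\langle\sigma^\dagger a\rangle_z|^2\le\langle n\rangle_z\langle a^\dagger a\rangle_z$, the Cauchy–Schwarz inequality bounds the integral by $w\,[\int dP_e\,|m_z(s)|^2]^{1/2}$.

By Eq. (5), the supremum of $|\langle\sigma^\dagger(s)a\rangle|/w$ over filters is $\sqrt{1-\varepsilon(s)}$. It follows that

$$
1-\int dP_e\,|m_z(s)|^2\le\varepsilon(s)+4\kappa s.\tag{13}
$$

We apply Eq. (10) to each $\varrho_z$, average with $P_e$, and use Eqs. (9) and (13). This proves Eq. (6). Physically, a predictable field forces each $\varrho_z$ to preserve the electronic coherence, and such a state can learn little about which level is occupied.

We now turn to the harmonic bath, with line-shape functions [12]

$$
\Gamma(t)=\int_0^\infty\frac{J(\omega)}{\pi\omega^2}\coth\frac{\beta\omega}{2}\,(1-\cos\omega t)\,d\omega,\qquad
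\phi(t)=\int_0^\infty\frac{J(\omega)}{\pi\omega^2}\sin\omega t\,d\omega.
$$

Write $t=s-s'$ and $\Theta=\phi(s)-\phi(s')-\phi(t)$. Our second result is that, as $\kappa\to0$,

$$
\begin{aligned}
g^{(1)}(t)&\to G(t)\equiv e^{-i\delta t-\Gamma(t)-i\phi(t)},\\
\frac{g^{(2)}(\tau)}{\kappa^2}&\to2\int_0^\tau ds\int_0^sds'\,e^{-\Gamma(t)}\cos\left[\delta t+\phi(t)+2\Theta\right].
\end{aligned}\tag{14}
$$

The integrand is the kernel of the nonequilibrium golden rule [13]. Section SII derives it for the driven steady state, with an explicit error bound.

Section SIII shows that $\kappa\to0$ when $\Omega\to0$ and then $\gamma\to0$, provided the laser lies in the absorption band. This means $\int A(d\omega)/(\omega-\delta)^2=\infty$, where $A$ is the absorption line shape. For the bath of Ref. [6], every detuning qualifies.

Equation (14) contains a phonon signature of the kind found in Ref. [6]. Consider a weakly damped mode of frequency $\omega_0$, Huang–Rhys factor $S$ and occupation $\bar n$, driven at $\delta=0$. Neglecting damping during the delay gives

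$$
\frac{g^{(2)}(\tau)}{\kappa^2}=\tau^2-S(2\bar n+1)\left[\tau^2-\frac{2(1-\cos\omega_0\tau)}{\omega_0^2}\right]+O(S^2).\tag{15}
$$

At this order $p=q$, and classical frequency noise with the same $\Gamma$ produces the same oscillation. The nonclassical information resides in the phase $\Theta$.

Our third result is that *every harmonic bath of the above class, at every temperature and every laser frequency in the absorption band, violates Eq. (6) for sufficiently weak driving and slow radiative decay.*

First, the left side of Eq. (6) stays nonzero in this limit. By Eq. (14),

$$
p-q\to-\frac{4}{\tau^2}\int_0^\tau ds\int_0^sds'\,e^{-\Gamma(t)}\sin\Theta\;\sin\left[\delta t+\phi(s)-\phi(s')\right].\tag{16}
$$

We have $\phi''(0)=0$ and $\phi'''(0)=-\pi^{-1}\int_0^\infty\omega J\,d\omega<0$, so $\phi'$ decreases strictly on a short initial interval. For small $\tau$, therefore,

$$
\Theta=\int_0^{s'}[\phi'(r+t)-\phi'(r)]\,dr<0.
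$$

The argument of the second sine is $\int_{s'}^s[\delta+\phi'(r)]\,dr$, which also has a fixed sign for small $\tau$. Both arguments are then less than $\pi$ in magnitude, so the integrand has one sign. We fix such a $\tau$ and denote the modulus of the limit by $D>0$.

Second, the right side tends to zero. Let $F_0$ be the spectrum of $G$. Continuing $G$ to $t=-i\beta$ gives the detailed-balance relation $\int F_0(d\nu)\,e^{\beta\nu}=e^{-\beta\delta}<\infty$.

Suppose that $h\in L^2(F_0)$ is orthogonal to $e^{-i\nu t}$ for all $t\ge0$. By Cauchy–Schwarz, the function $\int F_0(d\nu)\,h^*(\nu)e^{-i\nu t}$ is analytic in the strip $0<\mathrm{Im}\,t<\beta/2$ and continuous on its closure. It vanishes on a boundary half-line, hence everywhere by the reflection principle, and so $h=0$. These exponentials therefore span $L^2(F_0)$, and the limiting field is perfectly predictable. This is an instance of Krein's criterion [10].

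Choose a filter whose error at horizon $\tau$ is below $D/2$ for $F_0$. Since $g^{(1)}\to G$ uniformly on bounded intervals, its actual error is also below $D/2$ for small $\kappa$. As $\varepsilon$ is nondecreasing, Eq. (6) is violated.

This argument does not say how accurately the spectrum must be known. For an underdamped mode, however, the simple test (7) can suffice, because $|g^{(1)}|$ revives after one vibrational period. We take the mode and bath of Ref. [6]: $\omega_0=500\ \mathrm{cm^{-1}}$, bath reorganization energy $\eta=5\ \mathrm{cm^{-1}}$, cutoff $\Lambda=200\ \mathrm{cm^{-1}}$ and $T=298$ K. We use $\lambda=130\ \mathrm{cm^{-1}}$, one of the values scanned there.

Tune the laser to the first vibronic sideband, $\delta\approx504\ \mathrm{cm^{-1}}$, and set $\tau=L=2\pi/\delta\approx66$ fs. Section SIV proves that, as $\kappa\to0$,

$$
p-q>0.125,\qquad1-|g^{(1)}(L)|^2<0.107.\tag{17}
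$$

The molecule thus violates Eq. (7) at room temperature. It absorbs readily on this sideband but seldom emits there, and no classical environment can combine that asymmetry with so complete a revival.

The closest earlier tests are those of Roszak and co-workers [14,15], to whom the idea of comparing the two evolutions in Eq. (8) is due. They assume unitary evolution from a product state, in which case any difference implies entanglement. A classical environment with feedback also produces a difference, and Eq. (6) bounds its size. The witness of Lin *et al.* [16] likewise assumes unitary evolution and requires more than two levels, while that of Liebert and Scholes [17] requires a molecular response model.

Revivals were proposed as an entanglement witness in Ref. [18], but on their own they can be classical [19]. That classical feedback must add noise is known for linear oscillators [20], and entanglement with an output field has been studied in Gaussian optomechanics [21,22]. Equation (6) needs neither Gaussian statistics nor a model of the environment.

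The test has limitations. It assumes Eq. (1) and a known $\kappa$, and it certifies entanglement with the environment as a whole. We have proved violation only for small $\kappa$, where coincidences in the dip are rare, and not at the drive strength of Ref. [6]. Molecular modes also require timing far finer than the 350 ps of Ref. [7], so emitters with slower vibrations are the natural first candidates.

In conclusion, separability ties the anti-bunching dip of a driven molecule to its emission spectrum, to within the unpredictable part of the field. For thermal phonons, detailed balance removes that margin in the weak-field, long-lifetime limit, while their response to the electronic state separates the two signals. The phonon signature in photon correlations thereby becomes a witness of phonon entanglement at any coupling strength and temperature.

## References

[1] H. J. Kimble, M. Dagenais, and L. Mandel, Phys. Rev. Lett. **39**, 691 (1977).

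[2] Th. Basché, W. E. Moerner, M. Orrit, and H. Talon, Phys. Rev. Lett. **69**, 1516 (1992).

[3] G. Bel, Y. Zheng, and F. L. H. Brown, arXiv:cond-mat/0605018.

[4] F. Shikerman, L. Horwitz, and A. Pe'er, arXiv:1212.0400.

[5] C. Sánchez Muñoz and F. Schlawin, Phys. Rev. Lett. **124**, 203601 (2020).

[6] B. S. Humphries, D. Green, M. O. Borgh, and G. A. Jones, Phys. Rev. Lett. **131**, 143601 (2023).

[7] Q. Li, Y. Shi, L. Lam, K. B. Whaley, and G. Fleming, arXiv:2601.19006.

[8] W. H. Miller, J. Chem. Phys. **136**, 210901 (2012).

[9] T. Mančal, Chem. Phys. **532**, 110663 (2020).

[10] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem* (Academic Press, 1976).

[11] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[12] S. Mukamel, *Principles of Nonlinear Optical Spectroscopy* (Oxford University Press, 1995).

[13] R. D. Coalson, D. G. Evans, and A. Nitzan, J. Chem. Phys. **101**, 436 (1994).

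[14] K. Roszak, D. Kwiatkowski, and Ł. Cywiński, arXiv:1810.09217.

[15] B. Rzepkowski and K. Roszak, arXiv:2002.10901.

[16] J.-D. Lin *et al.*, arXiv:2510.17140.

[17] J. Liebert and G. D. Scholes, arXiv:2611.11021.

[18] D. Carney, H. Müller, and J. M. Taylor, PRX Quantum **2**, 030330 (2021).

[19] Y. Ma, T. Guff, G. W. Morley, I. Pikovski, and M. S. Kim, Phys. Rev. Research **4**, 013024 (2022).

[20] D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. **16**, 065020 (2014).

[21] H. Miao, S. Danilishin, and Y. Chen, arXiv:0908.1053.

[22] C. Gut *et al.*, arXiv:1912.01635.

---

# Supplemental Material

## SI. Finite drive and radiative decay

All operator norms below are trace norms. The full evolution and the block propagators $\mathcal U_{ab}$ are contractions, and $\mathcal U_{gg}$ and $\mathcal U_{ee}$ preserve the trace.

The average of $\rho(t)$ over an interval of length $\mathcal T$ changes by at most $2t/\mathcal T$ when evolved for a time $t$. We let $\mathcal T\to\infty$ along any sequence for which the correlation functions converge with $w>0$, and omit terms that vanish in this limit. Averaging preserves separability, and uniqueness of the steady state is not needed.

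For an operator $Y$ evolving under Eq. (1),

$$
\begin{aligned}
\dot Y_{ee}&=(\mathcal L_{ee}-\gamma)Y_{ee}-\tfrac{i\Omega}{2}(Y_{ge}-Y_{eg}),\\
\dot Y_{gg}&=\mathcal L_{gg}Y_{gg}+\gamma Y_{ee}+\tfrac{i\Omega}{2}(Y_{ge}-Y_{eg}),\\
\dot Y_{ge}&=(\mathcal L_{ge}-\tfrac\gamma2)Y_{ge}+\tfrac{i\Omega}{2}(Y_{gg}-Y_{ee}),
\end{aligned}\tag{S1}
$$

where $\mathcal L_{ab}$ generates $\mathcal U_{ab}$. Positivity of the stationary state gives $\|\rho_{ge}\|\le\sqrt w$. The trace of the first equation then gives $\gamma w\le\Omega\sqrt w$, so $\gamma\le2\kappa$. Also $\Omega\le2\kappa$, since $w\le1$. Integrating the first equation yields

$$
\|\varrho_e-\mathcal U_{ee}(t)\varrho_e\|\le(\gamma+2\kappa)t\le4\kappa t.\tag{S2}
$$

Next suppose that $\|Y(0)\|\le\sqrt w$ and $\|Y_{ge}(0)\|\le w$. Then $\|Y_{gg}\|+\|Y_{ee}\|\le\sqrt w$ at all later times, and the third equation gives

$$
\left|\mathrm{Tr}\,Y_{ge}(t)-\mathrm{Tr}\,\mathcal U_{ge}(t)Y_{ge}(0)\right|\le\tfrac12(\gamma w+\Omega\sqrt w)\,t\le2\kappa t\,w.\tag{S3}
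$$

By Cauchy–Schwarz, both conditions hold for $Y(0)=\mathrm{Tr}_{\rm light}(a\rho_{\rm tot})$. For this choice $\mathrm{Tr}\,Y_{ge}(s)=\langle\sigma^\dagger(s)a\rangle$, and Eq. (11) gives $Y_{ge}(0)=\int dP\,\langle\sigma^\dagger a\rangle_z\varrho_z$. This proves Eq. (12).

The conditions also hold for $Y(0)=\sigma\rho$, which gives

$$
|g^{(1)}(t)-m_{\varrho_e}(t)|\le2\kappa t.\tag{S4}
$$

Together with Eq. (S2), this implies $|g^{(1)}(s-s')-k_{\varrho_e}(s,s')|\le2\kappa(s+s')$ for $s\ge s'$. Averaging proves the second bound in Eq. (9).

For the first bound, take $Y(0)=|g\rangle\langle g|\otimes\varrho_e$, so that $g^{(2)}(\tau)=\mathrm{Tr}\,Y_{ee}(\tau)/w$. Integrating the first and third equations gives exactly

$$
p=\frac{2}{\tau^2}\mathrm{Re}\int_0^\tau ds\int_0^sds'\,e^{-\gamma(\tau-s)-\gamma t/2}\,\mathrm{Tr}\,\mathcal U_{ge}(t)[Y_{gg}(s')-Y_{ee}(s')],\tag{S5}
$$

with $t=s-s'$. In particular, $p\le1$.

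The same equations give $\|Y_{ge}(s)\|\le\Omega s/2$ and $\|Y_{ee}(s)\|\le\Omega^2s^2/4$. The second equation then yields

$$
\|Y_{gg}(s')-Y_{ee}(s')-\mathcal U_{gg}(s')\varrho_e\|\le\frac{\Omega^2s'^2}{2}+\frac{\gamma\Omega^2s'^3}{12}.
$$

Inserting this in Eq. (S5) and using $1-e^{-x}\le x$, we obtain

$$
|p-\bar K_{\varrho_e}|\le\frac{\gamma\tau}{2}+\frac{\Omega^2\tau^2}{12}+\frac{\gamma\Omega^2\tau^3}{120}\le2\kappa\tau
$$

for $\kappa\tau\le1$. This completes the proof of Eq. (9).

## SII. State of the bath after photon emission

Let $H_g=H_B$ and $H_e=H_B+X+\lambda-\delta$, and let $X(r)$ evolve with $H_B$. Then $K_\varrho(s,s')=\mathrm{Tr}(\varrho W)$, where

$$
W=e^{iH_gs'}e^{iH_et}e^{-iH_gt}e^{-iH_gs'}.
$$

This unitary equals $\exp[i\int_{s'}^sX(r)\,dr]$ up to a phase. Its thermal average follows from the second cumulant and is $\langle W\rangle_\beta=e^{-i\delta t-\Gamma(t)+i\phi(t)}$.

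For any $R>0$, Eq. (S2) allows us to replace $W$ by $W_R=e^{iH_eR}We^{-iH_eR}$ in $\mathrm{Tr}(\varrho_eW)$, with error at most $4\kappa R$. Since $\mathrm{Im}\,C=\phi''$, this conjugation maps

$$
X(r)\mapsto X(r+R)+2[\phi'(r+R)-\phi'(r)].
$$

Thus $W_R$ is a phase times $e^{i\Phi}$, with $\Phi=\int_{s'}^sX(r+R)\,dr$, and

$$
\langle W_R\rangle_\beta=G(t)\,e^{-2i\Theta}\,e^{2i[\phi(s+R)-\phi(s'+R)]}.\tag{S6}
$$

Put $\zeta=\tau\int_R^\infty|C(r)|\,dr$. Because $\phi'(\infty)=0$, the last phase is at most $2\zeta$ in magnitude.

It remains to compare the driven state with the thermal one. We include the radiation field in the unitary dynamics and work in the interaction picture of $H_B$. By Wick's theorem, inserting $e^{i\Phi}$ in a thermal average has two effects. It multiplies the average by $\langle e^{i\Phi}\rangle_\beta$, and it shifts $X(r)$ by $iu(r)$ to its right and by $iu(r)^*$ to its left, where $u(r)=\langle\Phi X(r)\rangle_\beta$.

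The bath couples only through $nX$, so at any drive strength

$$
\langle n(0)W_R\rangle=\langle W_R\rangle_\beta\left\langle\bar{\mathsf T}e^{-\int u^*(r)n(r)dr}\;n(0)\;\mathsf Te^{\int u(r)n(r)dr}\right\rangle.\tag{S7}
$$

Here $n(r)$ is the full Heisenberg operator, $\mathsf T$ and $\bar{\mathsf T}$ denote time and anti-time ordering, and the integrals run over $r<0$.

Each term in the expansion contains the expectation of a product of projectors $n(r)$. Applying Cauchy–Schwarz to the two outermost projectors bounds it by $w$, also after time averaging. Since $\int|u|\le\zeta$, the last factor in Eq. (S7) differs from $w$ by at most $w(e^{2\zeta}-1)$. Hence

$$
\left|K_{\varrho_e}(s,s')-G(t)e^{-2i\Theta}\right|\le4\kappa R+e^{2\zeta}-1+2\zeta\tag{S8}
$$

for $0\le s'\le s\le\tau$ and every $R>0$.

The right side vanishes if $\kappa\to0$ and $R\to\infty$ with $\kappa R\to0$. Equation (9) now gives the limit of $g^{(2)}$ in Eq. (14). Equation (S4), with Eq. (S8) at $s'=0$, gives the limit of $g^{(1)}$.

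## SIII. Weak-field limit

Fix $\gamma>0$. Since $w\le\Omega^2/\gamma^2$, we have $w\to0$ as $\Omega\to0$. The stationary form of Eq. (S1) gives

$$
\gamma w=\frac{\Omega^2}{2}\,\mathrm{Re}\int_0^\infty e^{-\gamma t/2}\,\mathrm{Tr}\,\mathcal U_{ge}(t)(\rho_{gg}-\rho_{ee})\,dt.
$$

Equation (S7) also holds with $n(0)$ replaced by $1$ and with $R=0$. It shows that the trace equals $\langle W\rangle_\beta+O(w)$ at each fixed $t$.

The absorption line shape is defined by $\int A(d\omega)\,e^{i\omega t}=e^{-\Gamma(t)+i\phi(t)}$. Dominated convergence gives

$$
\lim_{\Omega\to0}\kappa^{-2}=\int\frac{A(d\omega)}{(\omega-\delta)^2+\gamma^2/4}.\tag{S9}
$$

Within the absorption band this diverges as $\gamma\to0$, by monotone convergence.

For the bath of Sec. SIV, consider the one-phonon density $\ell(\omega)=J(\omega)/[\pi\omega^2(1-e^{-\beta\omega})]$, with $J$ extended as an odd function. It is positive and continuous for $\omega\ne0$ and diverges at zero, so $\ell_1=\min\{\ell,e^{-|\omega|}\}$ is positive, continuous and integrable.

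Split $\ell=\ell_1+(\ell-\ell_1)$ in the exponent defining $A$, and expand in $\ell_1$. All terms are positive measures, and the first-order term is a positive multiple of $\ell_1$ convolved with a probability measure. Thus $A$ is bounded below by a positive continuous density, and every $\delta$ lies in the absorption band.

## SIV. Damped mode at room temperature

The mode of Ref. [6] is coupled to a Drude bath with spectral density $2\eta\Lambda\omega/(\omega^2+\Lambda^2)$. We use the standard convention, in which the counterterm is $\eta Q^2$ for the dimensionless mode coordinate $Q$. In units of $\omega_0$,

$$
J(\omega)=2\lambda\,\mathrm{Im}\left[1-\omega^2-\frac{2i\eta\omega}{\Lambda-i\omega}\right]^{-1}.
$$

This is linear at small $\omega$ and falls as $\omega^{-5}$, and $C(t)$ decays exponentially. The conditions of the main text therefore hold for all positive $\lambda,\eta,\Lambda$.

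We take $\lambda=0.26$, $\eta=0.01$, $\Lambda=0.4$ and $\beta=2.414$. The Laplace transform of $\phi'/\lambda$ is

$$
\frac{z^2+0.4z+0.02}{z^3+0.4z^2+1.02z+0.4}.
$$

Its poles are $-\alpha$ and $-b\pm i\omega_1$, with $\alpha=0.39319$, $b=0.003405$ and $\omega_1=1.00862$. We set $\delta=\omega_1$ and $\tau=L=2\pi/\omega_1=6.2295$, and write $x=\omega_1t$. Decimals are rounded to the digits shown.

Partial fractions give, for $I(t)=\lambda^{-1}\int_0^t\phi(r)\,dr$,

$$
I=0.05t+0.8725+0.09583e^{-\alpha t}-e^{-bt}(0.96833\cos x+0.01549\sin x).
$$

We use $1+y^2/3-y^4/45\le y\coth y\le1+y^2/3$ and $\pi^{-1}\int_0^\infty\omega J\,d\omega=\lambda$ to write

$$
\Gamma=\lambda\left[\frac2\beta I+\frac\beta6(1-I'')\right]-\Delta(t),\qquad0\le\Delta(t)\le\frac{\lambda\beta^3}{180}<0.021.
$$

Explicitly,

$$
\begin{aligned}
\Gamma&=0.01077t+0.29255+0.01909e^{-\alpha t}-e^{-bt}(0.31164\cos x+0.00429\sin x)-\Delta(t),\\
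\phi&=0.01300-0.00980e^{-\alpha t}+e^{-bt}(0.25395\sin x-0.00320\cos x).
\end{aligned}\tag{S10}
$$

With $e^{-\alpha\tau}=0.0863$ and $e^{-b\tau}=0.9790$, we find $\Gamma(\tau)<0.0563$. Hence $1-|G(L)|^2<0.107$, which is the second part of Eq. (17).

For the first part, we compare with the undamped functions $\Gamma_0=0.31(1-\cos x)$ and $\phi_0=0.25\sin x$, which define $G_0$, $\Theta_0$, $p_0$ and $q_0$. Expand

$$
e^{-\Gamma_0+i\phi_0}=\sum_mA_me^{imx},\qquad
A_m=e^{-0.31}\sum_{j\ge\max(0,-m)}\frac{0.28^{m+j}\,0.03^j}{(m+j)!\,j!}.
$$

The integrals over one period reduce to Bessel functions $\mathrm J_m$:

$$
p_0=\sum_mA_m\,\mathrm J_{m-1}(0.5)^2,\qquad q_0=A_{-1}.
$$

Here $A_{-1}=0.0221$, $A_0=0.7396$, $A_1=0.2062$ and $A_2=0.0288$, while $\mathrm J_0(0.5)^2=0.8807$ and $\mathrm J_1(0.5)^2=0.0587$. All terms in $p_0$ are nonnegative, so keeping $m=0,1,2$ gives $p_0-q_0>0.204$.

We next bound the effect of damping on $[0,\tau]$. In $\Gamma-\Gamma_0$, the non-oscillating part of Eq. (S10), apart from $\Delta$, increases from $0.0016$ to $0.0513$. The oscillating part has amplitude below $0.0066$. Including $\Delta$, we get $|\Gamma-\Gamma_0|<0.06$.

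Similarly,

$$
\phi-\phi_0=0.0098(1-e^{-\alpha t})+0.0032+\vartheta(t),\qquad|\vartheta|\le0.0051.
$$

Thus $|\phi-\phi_0|<0.019$, and $|G-G_0|\le(0.06^2+0.019^2)^{1/2}<0.063$.

The exponential term contributes $-0.0098(1-e^{-\alpha s'})(1-e^{-\alpha t})$ to $\Theta-\Theta_0$. Since $s'+t\le\tau$, the product of the brackets is at most $(1-e^{-\alpha\tau/2})^2<1/2$. Therefore

$$
|\Theta-\Theta_0|\le0.0049+0.0032+3(0.0051)<0.024.
$$

Finally, $\Theta_0=-\sin(\omega_1s/2)\sin(\omega_1s'/2)\sin(\omega_1t/2)$ is nonpositive on the triangle $0\le s'\le s\le\tau$, with mean $-3/(4\pi)$. The limit of $p-q$ is the mean of $\mathrm{Re}[G(e^{-2i\Theta}-1)]$ over this triangle. Pointwise, this function differs from its undamped counterpart by at most $2|\Theta-\Theta_0|+2|\Theta_0||G-G_0|$. Consequently,

$$
|(p-q)-(p_0-q_0)|\le0.048+0.063\cdot\frac{3}{2\pi}<0.079.
$$

It follows that $p-q>0.204-0.079=0.125$, which completes the proof of Eq. (17).
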